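\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\pp}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{$\quad\diamond$\par\smallskip}
\title{Triple canonical surfaces of large geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type whose canonical map $\phi$ is generically finite. By Beauville \cite{be}, the image of $\phi$ either has geometric genus $0$ or is itself a canonical surface. We call $S$ {\em triple canonical} if the first case occurs and $\deg\phi=3$. Mendes Lopes and Pardini \cite{mp1} classified these surfaces when the image has minimal degree and the general canonical curve is smooth, and found that then $p_g\le5$.

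Here we assume nothing about the degree, the singularities or the Kodaira dimension of the image. We show that if $p_g$ is large and $\phi$ is either a morphism or Galois, then the triple cover comes from a pencil of curves of genus at most $4$.

\begin{thm}\label{Main}
a) Let $S$ be a triple canonical surface such that $|K_S|$ is base point free and $p_g\ge1500$. Then there is a fibration $S\to B$ whose general fibre has genus $4$ and is mapped by $\phi$ $3$--to--$1$ onto a conic. Moreover, either $g(B)=1$ and $K_S^2=6\chi(S)$, or $g(B)=0$ and
$$6\chi(S)-24\le K_S^2\le 6\chi(S)-6.$$

b) There is a constant $N$ with the following property. Let $S$ be a triple canonical surface with $p_g\ge N$ such that $\phi$ is Galois, the base locus of $|K_S|$ being arbitrary. Then $S$ has a fibration whose general fibre is a cyclic triple cover of $\pp^1$ of genus at most $4$, and the canonical image is ruled by lines or by conics.

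c) There are surfaces as in a) with arbitrarily large $p_g$, both with $K_S^2=6\chi(S)$ and $\phi$ Galois, and with $K_S^2=6\chi(S)-24$ and $\phi$ not Galois.
\end{thm}

Bombieri \cite{bo} proved that, for large invariants, the bicanonical map is birational unless $S$ has a pencil of genus $2$. For the canonical map one must also allow double covers of surfaces with $p_g=0$, which need not carry any pencil of small genus. For canonical morphisms onto surfaces with $p_g=0$, pencils and involutions turn out to be the only causes of non-birationality.

\begin{thm}\label{Bombieri}
Assume that $|K_S|$ is base point free, that $p_g\ge1500$ and that the canonical image has geometric genus $0$. If $S$ has no fibration of genus $\le39$, then either $\deg\phi=2$, or $\deg\phi=4$ and $\phi$ factors through an involution acting trivially on $H^0(K_S)$.
\end{thm}

The proof of Theorem \ref{Main}, b) also settles the other odd degrees in the Galois case.

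\begin{thm}\label{odd}
Surfaces whose canonical map is Galois of odd degree $\ge5$ have bounded geometric genus.
\end{thm}

Beauville \cite{be} and Xiao \cite{xi} proved that $\deg\phi\le8$ for $p_g>132$. If $\deg\phi\ge5$, the Bogomolov--Miyaoka--Yau inequality makes the degree of the image so small that it is ruled by curves of bounded degree (see \cite{xi}, \cite{re}). So that part of Theorem \ref{Bombieri} is essentially due to Xiao. This argument gives nothing in degrees $3$ and $4$.

In degree $3$ the previous classification results prescribe the image. It has minimal degree in \cite{mp1}. It is ruled by lines in the paper of Mendes Lopes, Pardini and Pignatelli \cite{mpp}, which treats all odd degrees. It is $\pp^2$ or a Hirzebruch surface in the work of Gallego, Gonz\'alez and Purnaprajna \cite{ggp} and of Doroth\'ee and Gallego \cite{dg}. It is asked in \cite{mp2} and \cite{mpp} whether surfaces with non-birational canonical map of odd degree have bounded invariants. Theorem \ref{Main} shows that in degree $3$ they do not, and that for morphisms the only source of unboundedness is a conic bundle covered by a pencil of genus $4$.

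Our results do not cover triple canonical maps that are neither Galois nor morphisms, nor triple covers of canonical surfaces. We also do not decide whether non-Galois canonical maps of degree $5$ or $7$ are bounded.

The idea of the proof is as follows. One summand of the direct image of $\omega_S$ has no sections. By Riemann--Roch, this forces the image to be very singular, so that its minimal resolution has large Picard number. On the other hand, if there is no ruling of small degree, adjunction theory and the Bogomolov--Miyaoka--Yau inequality give a smaller upper bound for the Picard number.

Section 2 contains the adjunction theory that we need. Section 3 deals with canonical morphisms of degree $\ge4$, section 4 with those of degree $3$, and section 5 with Galois canonical maps. The examples are in section 6.

{\em Notation and conventions:} We work over the complex numbers. We write $\chi(S)$ for $\chi(\OO_S)$ and $\rho$ for the Picard number. Linear equivalence is denoted by $\equiv$ and numerical equivalence by $\sim$. A fibration is a morphism with connected fibres onto a smooth curve. The inequality $K_S^2\le9\chi(S)$ is referred to as BMY. For a smooth surface with $p_g=0$, Noether's formula reads $\rho=10-8q-K^2$.

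\section{Polarized surfaces and rulings}

In this section $\Sigma$ is a smooth surface with canonical divisor $K$, and $H$ is a nef and big divisor such that $HE\ge1$ for every $(-1)$--curve $E$. A {\em ruling of degree $k$} is a fibration $\Sigma\to B$ whose general fibre $\Lambda$ is rational and satisfies $H\Lambda=k$.

\begin{nota}\label{points}
Given a birational morphism from $\Sigma$ to a smooth surface, we factor it into blow-ups of points $x_1,\dots,x_r$. We denote by $e_i$ and $E_i$ the total and the strict transform on $\Sigma$ of the exceptional curve over $x_i$, and we set $h_i=He_i$.
\end{nota}

Since $e_i$ contains a $(-1)$--curve, $h_i\ge1$. One has $E_i=e_i-\sum_{j\to i}e_j$, where $j\to i$ means that $x_j$ is proximate to $x_i$. Hence
\begin{equation}\label{prox}
h_i\ge\sum_{j\to i}h_j\ge -E_i^2-1.
\end{equation}

For an integer $m\ge2$, let $\Sigma\to\Sigma_m$ be obtained by contracting $(-1)$--curves of degree $<m$ as long as possible, the degree being taken with respect to the image of $H$. Let $K_m$, $H_m$ be the images of $K$, $H$. The next lemma is in the spirit of \cite{re}.

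\begin{lem}\label{adj}
Assume that $H^2\ge9m^2$ and that $\Sigma$ has no ruling of degree $<2m$. Then, with Notation \ref{points} for $\Sigma\to\Sigma_m$:

i) $mK+H-\sum(m-h_i)e_i$ is nef;

ii) $mKH+H^2\ge\sum h_i(m-h_i)+\max\{0,-m^2K_m^2/2\}$;

iii) $mKH+H^2\ge\max\{0,-(m-1)K^2\}$.
\end{lem}
\proof The divisor in i) is the pull-back of $P=mK_m+H_m$, and $H_m$ is nef with $H_m^2\ge H^2$. Suppose that $P$ is not nef. By the cone theorem it is negative on a $(-1)$--curve, on the fibre of a $\pp^1$--bundle structure, or on a line of $\Sigma_m=\pp^2$. These cases are excluded respectively by the construction, by the absence of rulings of degree $<2m$, and by $H^2\ge9m^2$. This proves i).

Now $mKH+H^2=PH_m+\sum h_i(m-h_i)$. We have $PH_m\ge0$ and $m^2K_m^2=(P-H_m)^2\ge-2PH_m$, whence ii). Finally, iii) follows from $h_i(m-h_i)\ge m-1$ and $K^2=K_m^2-r$.\qed

\begin{lem}\label{ruled}
If $\Sigma\to B$ is a ruling of degree $k$, there is a birational morphism from $\Sigma$ to a $\pp^1$--bundle $\Sigma_0$ over $B$ such that $h_i\le k/2$ for all $i$. One has
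\begin{equation}\label{ruledeq}
\sum h_i(k-h_i)=kKH+H^2+2k^2\chi(\Sigma).
\end{equation}
\end{lem}
\proof A reducible fibre contains either two $(-1)$--curves or a multiple one. So we can always contract one of degree $\le k/2$. On $\Sigma_0$ we have $(kK_0+2H_0)^2=0$ and $K_0^2=8\chi(\Sigma)$, that is, $kK_0H_0+H_0^2=-2k^2\chi(\Sigma)$. Now substitute $KH=K_0H_0+\sum h_i$ and $H^2=H_0^2-\sum h_i^2$.\qed

\begin{lem}\label{pencil}
Let $S$ be a minimal surface of general type covered by an irreducible family of irreducible curves $C$ with $K_SC\le a$. If $K_S^2>a^2$, then the general $C$ is a fibre of a fibration of genus $\le a/2+1$.
\end{lem}
\proof Since $C$ moves, $C^2\ge0$, and the index theorem gives $C^2<1$. So $C^2=0$, and distinct members of the family are disjoint. The bound on the genus follows by adjunction.\qed

\section{Canonical morphisms of degree at least $4$}

Here and in the next section we work in the following setting.

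\begin{assu}\label{free}
$S$ is minimal of general type, $|K_S|$ is base point free, $p_g\ge1500$, the canonical image has geometric genus $0$, and $n=\deg\phi\ge3$.
\end{assu}

Let $X$ be the canonical model of $S$ and $\bS$ the normalization of the canonical image. Let $\bar\pi:X\to\bS$ be the induced finite map and $\Sigma\to\bS$ the minimal resolution. We denote by $H$ the hyperplane class, both on $\bS$ and on $\Sigma$. The pair $(\Sigma,H)$ is as in section 2. Setting $d=H^2$, we have $K_S^2=nd$ and $d\ge p_g-2\ge1498$.

The trace gives a splitting $\bar\pi_*\OO_X=\OO_{\bS}\oplus{\cal E}$, and $\bS$ has rational singularities (\cite{km}, Prop.~5.13). Since $K_X=\bar\pi^*H$ and $h^0(H)=p_g$, we have
\begin{equation}\label{van}
H^0({\cal E}(H))=0.
\end{equation}

\begin{lem}\label{KH}
One has $KH\le(1-2n/9)d+4$.
\end{lem}
\proof By (\ref{van}), $\chi({\cal E}(H))\le h^2(K_X)=1$. So BMY and Riemann--Roch give $nd/9\le\chi(S)\le\chi(H)+1\le2+(d-KH)/2$.\qed

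\begin{prop}\label{five}
If $n\ge5$, then $S$ has a fibration of genus $\le39$.
\end{prop}
\proof We have $10KH+d\le40-d/9<0$. So by Lemma \ref{adj} there is a ruling of degree $k\le19$. The left hand side of (\ref{ruledeq}) is non-negative, hence $(2nk-9k-9)d\le9(2k^2+4k)\le7182$. If $nk>76$, then $2nk-9k-9\ge nk/5-9>6$, which contradicts $d\ge1498$. So $nk\le76$, and Lemma \ref{pencil} applies with $a=76$.\qed

In degree $4$ we use a theorem of Ein and Lazarsfeld (\cite{el}, Thm.~2.3). Let $M$ be a nef $\Q$--divisor on a smooth surface with $M^2>4$, and let $x$ be a point outside the support of $\lceil M\rceil-M$. If $MC\ge2$ for all irreducible curves $C$ through $x$, then $K+\lceil M\rceil$ has a section that does not vanish at $x$.

\begin{prop}\label{four}
If $n=4$ and $S$ has no fibration of genus $\le39$, then $\phi$ factors through an involution acting trivially on $H^0(K_S)$.
\end{prop}
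\proof Since $K_S^2>76^2$, Lemma \ref{pencil} shows that no curve of degree $\le19$ passes through a very general point of $\Sigma$. Lemmas \ref{adj} and \ref{KH} give $-9K^2\le10KH+d$ and $KH\le d/9+4$. Therefore
$$(2H-3K)^2\ge3d-22KH\ge5d/9-88>0,\qquad H(2H-3K)>0.$$
So, if we set $A=H-K$, the divisor $3A-H=2H-3K$ is big.

Let $U$ be the smooth locus of $\bS$, and let ${\cal R}=\bar\pi_*\OO_X|_U$, a locally free algebra of rank $4$. By duality for $\bar\pi$, the isomorphism $\omega_X\simeq\bar\pi^*\OO(H)$ yields a map $\lambda:{\cal R}\to\OO_U(-A)$ such that the pairing $\lambda(xy)$ is perfect. We have $\lambda(1)\in H^0(U,K-H)=0$, because $p_g(\Sigma)=0$ and the singularities of $\bS$ are rational. So ${\cal N}=\ker\lambda/\OO_U$ is a subbundle of rank $2$ of ${\cal R}/\OO_U\simeq{\cal E}|_U$, and it carries a non-degenerate quadratic form.

Let $U'\to U$ be the connected \'etale cover, of degree $1$ or $2$, that separates the two isotropic lines. On $U'$ we have ${\cal N}=\OO(-L_1)\oplus\OO(-L_2)$ with $L_1+L_2\equiv A$. The direct image of $\OO(-L_i)$ on $U$ is a subsheaf of ${\cal N}$. Since $H-L_2\equiv K+L_1$ and $H-L_1\equiv K+L_2$, (\ref{van}) gives
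\begin{equation}\label{van4}
H^0(U',K+L_i)=0,\qquad i=1,2.
\end{equation}

Lift local generators of the two lines to $x,y\in\ker\lambda$. By isotropy, $x^2$ and $y^2$ lie in $\ker\lambda=\langle1,x,y\rangle$. Completing the squares, we see that there are unique lifts such that
$$x^2=ay+a',\qquad y^2=bx+b'.$$
The coefficients $a$ and $b$ glue to sections of $2L_1-L_2$ and of $2L_2-L_1$.

Suppose that $a\ne0$. Then $3L_1-A$ is effective. As $3A-H$ is big, $L_1$ is $\Q$--linearly equivalent on $U'$ to $H/9+\Theta$ with $\Theta\ge0$. Extend this relation to a resolution of the normalization of $\bS$ in $U'$, allowing arbitrary coefficients for $\Theta$ outside $U'$. Then $M=L_1-\Theta\sim H/9$ satisfies the hypotheses of the theorem of Ein and Lazarsfeld at a very general point. So $K+L_1-\lfloor\Theta\rfloor$ has a non-zero section, contradicting (\ref{van4}).

Thus $a=0$, and likewise $b=0$. Since $\lambda(xy)$ is a unit, $1,x,y,xy$ is a local basis of ${\cal R}$. So $(x,y)\mapsto(-x,-y)$ is an automorphism of ${\cal R}$ that preserves $\lambda$. It does not depend on any choice, so it descends to $U$ and gives the required involution.\qed

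\section{Canonical morphisms of degree $3$}

This section is devoted to Theorem \ref{Main}, a). We keep Assumption \ref{free}, now with $n=3$, and we set $A=H-K$ and $q=q(\Sigma)$.

Let $\pi:X'\to\Sigma$ be the normalization of $\Sigma$ in the function field of $S$, and let $\nu:X'\to X$ be the induced birational morphism. The singularities of $X'$ are rational (\cite{li}, Prop.~1.2), so $h^i(\omega_{X'})=h^i(\omega_S)$. Write
$$K_{X'}=\nu^*K_X+Y=\pi^*K+R,\qquad\Delta=R-Y\equiv\pi^*A.$$
Here $R$ is the ramification divisor and $Y\ge0$ is $\nu$--exceptional. Since $\Sigma\to\bS$ is the minimal resolution, $-\Delta$ is $\nu$--nef. Moreover $\nu_*\Delta\ge0$, so the negativity lemma (\cite{km}, Lemma 3.39) gives
\begin{equation}\label{neg}
0\le\Delta\le R.
\end{equation}

For a smooth canonical image, the splitting in the next lemma is due to Gallego and Purnaprajna (see \cite{ggp}, \S1). The divisor $Z$ measures the effect of the singularities.

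\begin{lem}\label{split}
Let $Z=\pi_*Y$. Then:

i) $\pi_*\omega_{X'}=\omega_\Sigma\oplus\OO(H)\oplus\OO(K+G)$, where $2G\equiv A+Z$ and $\gamma:=\chi(K+G)\le0$;

ii) $Z$ is reduced, and its components are smooth rational curves $E$ with $HE=0$ and $E^2\ge-3$.
\end{lem}
\proof i) The trace of $2$--forms splits off $\omega_\Sigma$. It vanishes on the subsheaf $\OO(H)$ of $\pi_*\omega_{X'}=\pi_*\OO(Y)\otimes\OO(H)$, since $p_g(\Sigma)=0$. As $Y\le R$, the trace of functions maps $\pi_*\OO(Y)$ to $\OO_\Sigma$, so $\OO(H)$ splits off too. This defines $G$. The branch divisor $\pi_*R\equiv3A+Z$ is linearly equivalent to $2(A+G)$, hence $2G\equiv A+Z$. The first two summands account for all of $H^0$ and $H^2$ of $\omega_{X'}$, so $\gamma\le0$.

ii) Let $E'$ be a component of $Y$ and let $E=\pi(E')$. The curve $E$ is exceptional over $\bS$, so it is smooth rational and $AE=2+E^2$. By (\ref{neg}), the ramification index of $E'$ is $2$ or $3$. Hence $E'\to E$ is birational, and $E'$ is the only component of $Y$ over $E$.

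If the index is $2$, then $E'$ has coefficient $1$ in $Y$ and $0$ in $\Delta$. So $2+E^2=\Delta E'\ge0$.

Let the index be $3$. A local generator of $\OO(H)$ is then a form $f\pi^*\omega$, where $\omega$ generates $\omega_\Sigma$ and $f$ is a local equation of $\Delta$. If $f$ were a unit at the generic point of $E'$, then its trace would be a unit, whereas it is zero. So $E'$ has coefficient $1$ both in $Y$ and in $\Delta$. Thus $2+E^2=\Delta E'\ge E'^2=E^2/3$.\qed

Since $K+2G\equiv H+Z$ and $HZ=0$, Riemann--Roch yields
\begin{align}
d+Z^2&=K^2+8\gamma-8\chi(\Sigma),\label{RR1}\\
\chi(S)&=2\chi(\Sigma)+\gamma+(d-KH)/2.\label{RR2}
\end{align}

\begin{lem}\label{exist}
$\Sigma$ has a ruling $\Sigma\to B$ of even degree $k\le18$. It induces a fibration $S\to B$ of genus $3k/2+1$, and $Z$ is contained in fibres of the ruling.
\end{lem}
\proof By Lemma \ref{split}, ii), $-Z^2\le3(\rho-1)=27-24q-3K^2$. So (\ref{RR1}) gives $d\le19-2K^2$. If there were no ruling of degree $<20$, Lemmas \ref{adj} and \ref{KH} would give $-9K^2\le13d/3+40$. The two inequalities imply $d\le753$, a contradiction.

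So there is a ruling of degree $k\le19$. The preimage $F$ in $S$ of a general fibre is irreducible, since otherwise $S$ would be covered by rational curves. We have $K_SF=3k\le57$. By Lemma \ref{pencil}, $S\to B$ is a morphism, and $3k$ is even by adjunction. The components of $Y$ have positive discrepancy over $X$, so they are exceptional over $S$. Hence they map to points of $B$.\qed

Choose $\Sigma\to\Sigma_0$ as in Lemma \ref{ruled} and set $z_i=Ze_i$. The image of $Z$ on $\Sigma_0$ is a sum of fibres, so $Z^2=-\sum z_i^2$. Since $K^2=8\chi(\Sigma)-r$, (\ref{RR1}) becomes
\begin{equation}\label{cluster}
d=8\gamma+\sum(z_i^2-1).
\end{equation}
At every stage the image of $Z$ is reduced with normal crossings. Let $m_i\le2$ be its multiplicity at $x_i$. Then $z_i=m_i-1$ if $E_i\subset Z$, and $z_i=m_i$ otherwise. So $-1\le z_i\le2$, and only the points with $z_i=2$ give positive terms in (\ref{cluster}).

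\begin{lem}\label{conic}
One has $k=2$.
\end{lem}
\proof Consider a point $x_i$ with $m_i=2$. Of the two components of $Z$ through it, the more recent one is some $E_j$, and the other one passes through $x_j$. Call $x_j$ the {\em parent} of $x_i$. If $m_j=2$, then $z_j=1$ and $x_j$ has at most two children. If $m_j=1$, then $z_j=0$ and $x_j$ has only one child; in this case we call $x_j$ a {\em root}.

Thus the points with $z_i=2$, together with their ancestors, form disjoint rooted trees, of which they are the leaves. A tree with $a$ leaves contributes $3a-1$ to (\ref{cluster}). It has $a-1$ vertices with two children. By (\ref{prox}) these have $h_i\ge2$, and the root has $h_i\ge a$. In particular $a\le k/2$.

Assume that $k\ge4$. We have $h_i(k-h_i)\ge k-1$ for all $i$, and $h_i(k-h_i)\ge2k-4$ if $h_i\ge2$. So the sum of $h_i(k-h_i)$ over a tree is at least $2(k-1)$ if $a=1$, and at least $a(3k-5)$ if $a\ge2$. As $a\le k/2$ and $k\ge4$, in both cases the sum is at least $(k-\frac65)(3a-1)$. Now (\ref{cluster}), (\ref{ruledeq}) and Lemma \ref{KH} give
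$$(k-\tfrac65)\,d\le\sum h_i(k-h_i)\le(1+\tfrac k3)\,d+2k^2+4k.$$
For $4\le k\le18$ this implies $d<103$, a contradiction.\qed

\begin{lem}\label{inv}
Either $q=1$ and $K_S^2=6\chi(S)$, or $q=0$ and $6\chi(S)-24\le K_S^2\le6\chi(S)-6$.
\end{lem}
\proof Since $k=2$, all the $h_i$ equal $1$. So $K+H$ is pulled back from $\Sigma_0$ and is numerically a multiple of the fibre $\Lambda$. From $2G\equiv A+Z$ and $Ae_i=2$ we get $z_i\in\{0,2\}$. Let $t$ be the number of points with $z_i=2$.

The two fibre components through such a point have positive degree, hence degree $1$. So they are $(-1)$--curves and make up the whole fibre. After the blow-up they have degree $0$, and none of their points is blown up again. Therefore $\Sigma$ has $t$ distinct fibres of the form $E+E'+2M$, where $E$ and $E'$ are $(-2)$--curves of degree $0$. Let $W$ be the sum of these $2t$ curves.

Set $u=r-2t\ge0$ and $\epsilon=\gamma+1-q$. Equations (\ref{cluster}), (\ref{ruledeq}) and (\ref{RR2}) give
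\begin{gather*}
d=2t-u+8\gamma,\qquad KH=u-4\epsilon,\qquad A^2=16\epsilon-4u,\\
K+H\sim(t+2\epsilon+4q-4)\Lambda,\qquad K_S^2=6\chi(S)-6(1-q)-18\epsilon+3u.
\end{gather*}

By (\ref{neg}), the divisor $T=\pi_*\Delta\equiv3A$ is effective with coefficients $\le2$. A vertical component $C$ of $T$ has $AC=2HC\ge0$. Let $C$ be a horizontal component, with coefficient $\beta$. For $E\subset W$ we have $TE=0$, so the coefficient of $E$ in $T$ is at least $\beta CE/2$. Hence $3AC=TC\ge\beta(C^2+CW/2)$. The Hurwitz formula for the normalization of $C$ gives
$$C^2+KC\ge(2q-2)C\Lambda+(tC\Lambda-CW)/2.$$
Since $2K=(K+H)-A$, we obtain $3AC\ge\beta(AC/2-\epsilon C\Lambda)$.

If $\epsilon<0$, this yields $AC\ge0$ for all components of $T$. Then $A^2\ge0$, contradicting $A^2=16\epsilon-4u$. So $\epsilon\ge0$, and $AC\ge-\epsilon C\Lambda$ for all components. It follows that $3A^2=AT\ge-\epsilon T\Lambda=-12\epsilon$, that is, $u\le5\epsilon$. Since $\gamma\le0$, the pair $(q,\epsilon)$ is $(1,0)$, $(0,0)$ or $(0,1)$. The formula for $K_S^2$ now gives the claim.\qed

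\noindent{\bf Proof of Theorems \ref{Main}, a) and \ref{Bombieri}:} Lemmas \ref{exist}, \ref{conic} and \ref{inv} give the first. Together with Propositions \ref{five} and \ref{four} they give the second.\qed

\section{Galois canonical maps}

We now allow any base locus, and prove Theorems \ref{Main}, b) and \ref{odd}. Until the end of Proposition \ref{cycruled} we make the following assumption, which holds in the situation of Theorem \ref{Main}, b).

\begin{assu}\label{cyc}
$S$ is minimal of general type, and $\sigma$ is an automorphism of order $3$ acting on $H^0(K_S)$ as a scalar $\zeta\ne1$.
\end{assu}

Let $X$ be the canonical model of $S$ and $\Sigma$ the minimal resolution of $X/\sigma$, so that $p_g(\Sigma)=0$. Define $X'$, $\pi$, $\nu$ and $\Delta=R-Y$ as in section 4. Then (\ref{neg}) holds by the same argument. Hence $\Delta=\pi^*\Gamma$, where $\Gamma=\sum\gamma_CC$ is supported on the branch curve of $\pi$ and $\gamma_C\in\{0,\frac13,\frac23\}$. Moreover $\gamma_C=\frac23$ unless $C$ is exceptional over $X/\sigma$.

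Set $D=K+\Gamma$ and $H=3D$. Since $\pi^*D=\nu^*K_X$, the pair $(\Sigma,H)$ is as in section 2, and $H^2=3K_S^2$.

By the theory of cyclic covers \cite{pa}, the eigensheaves of $\pi_*\omega_{X'}$ for $1,\zeta,\zeta^2$ are $\omega_\Sigma$, $\OO(K+A)$ and $\OO(K+G)$, where
$$A\sim\sum a_CC,\qquad G\sim\sum(1-a_C)C,\qquad a_C\in\{\tfrac13,\tfrac23\}.$$
The sums run over the components of the branch curve. Local generators of the three eigensheaves vanish over $C$ to order $2$, $2-3a_C$ and $2-3(1-a_C)$ respectively. As in Lemma \ref{split}, $\chi(K+G)\le0$.

Along each connected component of its fixed locus in $X$, $\sigma$ acts on $\omega_X$ with a constant eigenvalue. This divides the branch curve into three disjoint parts. A local generator of $\omega_X$ vanishes over $C$ to order $2-3\gamma_C$, and forms with the same eigenvalue have the same order modulo $3$. So $\gamma_C$ equals $a_C$, $1-a_C$ or $0$, according to whether the eigenvalue is $\zeta$, $\zeta^2$ or $1$.

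Let $\Gamma_1$ and $\Gamma_2$ be the parts of $\Gamma$ corresponding to $\zeta$ and $\zeta^2$. Let $Z_j$ be the sum of the components of $\Gamma_j$ with $\gamma_C=\frac13$. Where the eigenvalue is $1$, the fixed points of $\sigma$ on $S$ are isolated and give $A_2$ points of $S/\sigma$. There the minimal resolution of $S/\sigma$ is crepant over $X/\sigma$, so it coincides with $\Sigma$. Hence the third part of the branch curve consists of disjoint $A_2$--chains. Let $w$ be their number.

For a component $C$ of $\Gamma$ one has
\begin{equation}\label{deg}
HC\ge3KC+3\gamma_CC^2.
\end{equation}
In particular the components of $Z_1$ and $Z_2$, being exceptional, satisfy $C^2\ge-3$.

\begin{lem}\label{twoineq}
Let $c=-Z_1^2+\frac74(K-H)\Gamma_2+\frac23w$. Then
$$KH+\rho\le14+c,\qquad H^2/9\le2+4\rho+\tfrac47c.$$
\end{lem}
\proof Away from the $A_2$--chains, the above $\Q$--divisors representing $A$ and $G$ are $\Gamma_1+(\Gamma_2+Z_2)/2$ and $(\Gamma_1+Z_1)/2+\Gamma_2$. Since $DZ_j=0$, we find
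\begin{align*}
\alpha:=A(A+K)&=D\Gamma_1+\tfrac14(D\Gamma_2+K\Gamma_2+Z_2^2)-\tfrac23w,\\
\beta:=G(G+K)&=\tfrac14(D\Gamma_1+K\Gamma_1+Z_1^2)+D\Gamma_2-\tfrac23w.
\end{align*}
Hence $3\alpha-4\beta=2D\Gamma-K\Gamma+\frac34Z_2^2+c$. The inequality $\chi(K+G)\le0$ reads $\beta\le-2\chi(\Sigma)$, and BMY reads $2D^2\le18\chi(\Sigma)+3\alpha+3\beta$. As $Z_2^2\le0$, we get
$$2D^2\le4\chi(\Sigma)+2D\Gamma-K\Gamma+c.$$
Substituting $\Gamma=D-K$ gives $KH-K^2\le4\chi(\Sigma)+c$. The first inequality follows by Noether's formula.

For the second, write $D^2=K^2+K\Gamma+D\Gamma$ and use $4\beta\le-8\chi(\Sigma)$. This gives
$$D^2\le2-\rho-Z_1^2+\tfrac83w+(K-H)\Gamma_2.$$
It remains to note that $0\le-Z_1^2\le3\rho$, $w\le\rho/2$ and $(K-H)\Gamma_2\le\frac47c$.\qed

\begin{lem}\label{cost}
Let $\delta>0$. Assume that $m$ is large in terms of $\delta$, that $H^2$ is large in terms of $m$, and that $\Sigma$ has no ruling of degree $<2m^2$. Then $c\le\frac45(KH+\rho)+\delta H^2$.
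\end{lem}
\proof Fix an integer $M>20/\delta$; we take $m$ large with respect to $M$. Choose $\Sigma\to\Sigma_m\to\Sigma_{m^2}$, use Notation \ref{points} for the first map, and set $\rho_m=\rho(\Sigma_m)$. We have $KH\le DH=H^2/3$. Lemma \ref{adj}, applied with $m$ and with $m^2$, gives
\begin{equation}\label{scales}
KH\ge-\frac{H^2}{m^2},\qquad\rho_m\le10+\frac{2H^2}m,\qquad\sum h_i\le KH+\frac{H^2}{m-1}.
\end{equation}

We write $c$ as a sum of contributions, setting $s=-C^2$ for a curve $C$. A component of $Z_1$ contributes $s$, and each intersection point of two such components contributes $-2$. A curve in an $A_2$--chain contributes $\frac13$. A component of $\Gamma_2$ contributes $\frac74\gamma_C(K-H)C$.

The last number is at most $\frac7{12}$ if $\gamma_C=\frac13$. If $\gamma_C=\frac23$, then (\ref{deg}) gives $(K-H)C\le4-4p_a(C)$. So the contribution is positive only if $C$ is smooth rational, and then it is at most $\frac76\min\{4,s-2\}\le\frac79s$.

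Call a curve {\em bad} if its contribution is positive. A bad curve is smooth rational, has $2\le s\le HC+6$ by (\ref{deg}), and contributes less than $5$. If it is not in $Z_1$, it contributes at most $\frac45s$.

\smallskip
\noindent{\em Claim 1: the curves $E_i$ and their intersections contribute at most $\frac45\sum(1+h_i)$.}

Let $r_1$ be the number of points with $h_i=1$. By (\ref{prox}), the corresponding curves split into chains, each made of $(-2)$--curves of degree $0$ followed by one $(-1)$--curve. Inside such a chain, a maximal string of components of $Z_1$ contributes $2$ in all. It is followed by a curve that is not bad. Every other curve of the chain contributes at most $\frac13$. So these $r_1$ curves contribute at most $r_1$.

Now let $h_i\ge2$. By (\ref{prox}), $s\le1+h_i$, and $s\le3$ on $Z_1$. So $E_i$ contributes at most $\frac45(1+h_i)$, unless $E_i\subset Z_1$, $h_i=2$ and $s=3$. In that case the excess is $\frac35$, and the first infinitesimal neighbourhood of $x_i$ contains a point with $h_j=1$. Hence there are at most $r_1$ such curves. Since $r_1+\frac35r_1=\frac45\cdot2r_1$, the claim follows.

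\smallskip
\noindent{\em Claim 2: at most $H^2/M+(2M+14)(\rho_m+1)$ bad curves are not contracted in $\Sigma_m$.}

The bad curves with $HC>M$ have $\gamma_C=\frac23$. Since $H\Gamma=H^2/3-KH\le2H^2/3$, there are at most $H^2/M$ of them. At most $\rho_m$ further curves are contracted by $\Sigma_m\to\Sigma_{m^2}$.

Let $C$ be one of the remaining curves, so that $s\le M+6$. Lemma \ref{adj}, i), applied with $m^2$, gives $m^2(s-2)+M\ge(m^2-m)\sum Ce_i$. For large $m$ this forces $\sum Ce_i\le s-2$. Thus the image $C'$ of $C$ in $\Sigma_m$ has degree at most $M+m(M+4)$, and $C'^2\le-2$ if $C'$ is smooth.

Consider first the curves with $C'^2<0$. For $C\subset\Gamma$ we have $3(\Gamma-\gamma_CC)C\le HC+6$. So each $C$ meets the other bad curves at most $M+6$ times, and the eigenvalues of the intersection matrix of the curves $C$ are at least $-(2M+12)$. The intersection matrix of the curves $C'$ is obtained by adding a positive semidefinite matrix, so the same bound holds for it. Its rank is at most $\rho_m$ and its diagonal entries are at most $-1$. Taking the trace, we see that there are at most $(2M+12)\rho_m$ such curves.

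The curves with $C'^2\ge0$ are singular. Since their degree is bounded and $H_m^2$ is large, the index theorem shows that they have square $0$, are pairwise disjoint, and are numerically proportional. By a theorem of Totaro \cite{to}, three or more pairwise disjoint connected divisors with proportional classes are supports of fibres of a fibration. So we may assume that our curves are supports of fibres of a fibration of genus $g\ge1$.

A fibre $aC'$ exceeds the general fibre in topological Euler number by at least $1+(2g-2)(1-1/a)$. The excesses of all fibres are non-negative, and their sum is at most $\rho_m+2+4(g-1)$. If $a=1$ for one of our curves, then $2g-2=K_mC'\le M+4$, and there are at most $\rho_m+2M+10$ of them. Otherwise each has excess at least $g$, and there are at most $\rho_m+6$. This proves the claim.

\smallskip
The lemma follows from the two claims and (\ref{scales}).\qed

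\begin{prop}\label{cycruled}
There is a constant $g_0$ such that, if $S$ satisfies Assumption \ref{cyc} and $p_g$ is large, then $S$ has a fibration of genus $\le g_0$ on whose general fibre $\sigma$ acts with rational quotient.
\end{prop}
\proof Take $\delta=1/500$, and fix $m$ as in Lemma \ref{cost} with $m^2\ge500$. Suppose that there is no ruling of degree $<2m^2$. Lemma \ref{cost} and the first inequality of Lemma \ref{twoineq} give $KH+\rho\le70+5\delta H^2$. Hence $c\le56+5\delta H^2$ and, by (\ref{scales}), $\rho\le70+6\delta H^2$. The second inequality then gives $H^2/9\le314+27\delta H^2$, which is false for large $p_g$.

So there is such a ruling. The preimage $F$ of its general fibre is irreducible, and $K_SF=H\Lambda<2m^2$. We conclude by Lemma \ref{pencil}.\qed

It remains to determine the genus. We treat all odd primes at once.

\begin{prop}\label{twist}
Let $f:S\to B$ be a fibration with general fibre $F$ of genus $g\ge2$. Let $\sigma$ be an automorphism of $S$ of odd prime order $\ell$ that acts on $F$ with rational quotient and on $H^0(K_S)$ as a scalar $\zeta\ne1$. If $p_g$ is large in terms of $g$, then $\ell=3$, $g\le4$, and $\phi(F)$ is a point, a line or a conic.
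\end{prop}
\proof Write $f_*\omega_{S/B}=\bigoplus V_j$, where $\sigma$ acts on $V_j$ as $\zeta^j$ and $j$ runs over the non-zero classes modulo $\ell$. Each $V_j$ is nef by \cite{fu}. If $\ell\ge5$, then $V_2\oplus V_{-2}$ has rank $2g/(\ell-1)>0$. If $\ell=3$, the fibre of $V_j$ is $H^0(F/\sigma,\OO(n_j-2))$, where $n_1+n_2=g+2$ and $3n_j\ge g+2$. So in all cases some $V_j$ with $j\ne1$ is non-zero.

For $j\ne1$ we have $h^0(V_j\otimes\omega_B)=0$. Riemann--Roch then gives $g(B)\le1$ and $\sum_{j\ne1}\deg V_j\le g$, while $\deg V_1\ge p_g-g$.

Take a Galois cover $B'\to B$ over which $f$ has a stable model. Let $V_j'$ be the corresponding eigenbundles, and set $\delta_j=\deg V_j'/\deg(B'/B)\ge0$. The holomorphic $2$--forms on $S$ are, locally over $B$, the invariant forms on the stable model. Therefore
$$\deg V_j=\delta_j+\sum_{b\in B}w_j(b),$$
where $w_j(b)$ is the sum of the weights, taken in $[0,1)$, of the inertia group over $b$ acting on the fibre of $V_j'$. This group acts through automorphisms of a stable curve of genus $g$ that commute with $\sigma$. So the denominators of the weights are bounded in terms of $g$.

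Over $B'$, the $\zeta$--eigenspace of the local system $H^1(F,{\bf C})$ has unipotent local monodromy. So its canonical extension has degree $0$. The Hodge filtration of this extension has graded pieces $V_1'$ and $(V_{-1}')^\vee$, hence $\delta_1=\delta_{-1}$. It follows that $\sum\delta_j\le2g$. It also follows that the number of points $b$ with
\begin{equation}\label{weights}
w_1(b)>0,\qquad w_j(b)=0\ \hbox{ for all }j\ne1
\end{equation}
tends to infinity with $p_g$.

Let ${\cal A}$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$ with an automorphism $\sigma$ of order $\ell$. It is finite over ${\cal A}_g$. So it has a compactification $\bar{\cal A}$, finite over the Satake compactification, on which the Hodge class is ample. The moduli map $B\to\bar{\cal A}$ has Hodge degree $\sum\delta_j\le2g$. Hence, for a fixed closed subset of $\bar{\cal A}$, either all of $B$ or only a bounded number of its points is mapped into it.

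Apply this to the boundary, and to the closure of the following locus ${\cal T}\subset{\cal A}$. It consists of the pairs having an automorphism $\theta\ne1$ that commutes with $\sigma$ and is trivial on the $\zeta^j$--eigenspace of $H^0(\Omega^1)$ for all $j\ne1$. This locus is closed in ${\cal A}$, since automorphism schemes of polarized abelian schemes are finite and unramified. A point satisfying (\ref{weights}) is mapped to ${\cal T}$ or to the boundary. So for large $p_g$ the Jacobian of $F$ has such an automorphism $\theta$.

If $\ell\ge5$, then $\theta$ is trivial on the $\zeta^2$--eigenspace of $H^1(F,{\bf C})$. Being defined over $\Q$, it is trivial on all the eigenspaces, which is absurd. So $\ell=3$.

By the Torelli theorem, $\theta$ or $-\theta$ comes from an automorphism $\tau$ of $F$ commuting with $\sigma$. It acts as a scalar on $H^0(F/\sigma,\OO(n_2-2))$. If $n_2\ge3$, then $\tau$ is trivial on $F/\sigma$, so $\theta=\pm\sigma^i$. Since $\theta$ is trivial on the $\zeta^2$--eigenspace, this forces $\theta=1$. Hence $n_2=2$, so that $g\le4$ and $n_1=g$. The restriction of $\phi$ to $F$ is then given by a subsystem of $|\OO_{\pp^1}(g-2)|$.\qed

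\noindent{\bf Proof of Theorem \ref{Main}, b):} Apply Propositions \ref{cycruled} and \ref{twist} to a generator of the Galois group. The image $\phi(F)$ is not a point, because $\phi$ is generically finite.\qed

\noindent{\bf Proof of Theorem \ref{odd}:} Let $p_g$ be large. By \cite{xi}, the degree is $5$ or $7$. Let $\Sigma$ be the minimal resolution of the normalized image and $H$ the hyperplane class. By BMY, $d=H^2\le9(p_g+1)/5$. By Clifford's theorem, $H$ is non-special on a general curve of $|H|$, whose genus is therefore at most $d-p_g+2$. Hence $KH\le d-2p_g+2\le4-d/9$, and Lemma \ref{adj} gives a ruling of degree $\le19$.

Each fibre of the ruling imposes at most $20$ conditions on $|H|$. So its preimage $F$, which is irreducible, satisfies $K_SF\le K_S^2/\lfloor(p_g-1)/20\rfloor\le200$. By Lemma \ref{pencil}, $F$ is the fibre of a fibration of bounded genus. A generator of the Galois group acts on $H^0(K_S)$ as a scalar, which is not $1$ because $\Sigma$ is ruled. This contradicts Proposition \ref{twist}.\qed

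\section{The examples}

Here we prove Theorem \ref{Main}, c). The first construction is a quotient of a product of curves, a method that goes back to \cite{be} in this context.

\begin{prop}
For every $l\ge2$ there is a triple canonical surface with $|K_S|$ base point free, $\phi$ Galois, $p_g=6l$, $q=1$ and $K_S^2=36l=6\chi(S)$.
\end{prop}
\proof Let $F$ be the curve $z^3=x(x^4-1)$, of genus $4$. The group $V\simeq\Z_2^2$ generated by $x\mapsto-x$ and $x\mapsto1/x$ lifts to $F$, and so $J=V\times\Z_3$ acts on $F$. A basis of $H^0(K_F)$ is
$$\frac{dx}z,\qquad\eta_1=\frac{x\,dx}{z^2},\qquad\eta_2=\frac{(x^2-1)\,dx}{z^2},\qquad\eta_3=\frac{(x^2+1)\,dx}{z^2}.$$
The first form is invariant under $V$ but not under $\Z_3$. The $\eta_i$ belong to the three non-trivial characters $\chi_i$ of $V$, and their zero sets are pairwise disjoint.

Let $B$ be an elliptic curve. Take a $V$--cover of $B$ with $2l$ branch points for each involution, and a connected \'etale $\Z_3$--cover of $B$. Let $C$ be their fibre product. Then $\deg K_C=36l$. The diagonal action of $J$ on $F\times C$ has finitely many non-trivial stabilizers, all of order $2$. So $X=(F\times C)/J$ has only nodes, $K_X$ is ample, $K_X^2=36l$ and $q(X)=1$.

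The form $dx/z$ gives no invariant $2$--form, since a non-trivial torsion line bundle on $B$ has no sections. Hence $H^0(K_X)=\bigoplus\eta_i\otimes U_i$, where $U_i\subset H^0(K_C)$ is the space of sections of a line bundle of degree $2l$ on $B$. The common zeros of $U_i$ are the fixed points of the involution in $\ker\chi_i$, and these three sets are disjoint. So at most two of the three summands vanish at any point, and $|K_X|$ is base point free.

The canonical map separates the general fibres of $X\to B$, and maps each of them onto a conic through $F\to F/\Z_3$. So it is Galois of degree $3$ onto a ruled surface. We take for $S$ the minimal resolution of $X$.\qed

\begin{prop}
For every $l\ge3$ there is a triple canonical surface with $|K_S|$ base point free, $\phi$ not Galois, $p_g=2l+3$, $q=0$ and $K_S^2=12l=6\chi(S)-24$.
\end{prop}
\proof Let $x,t$ be affine coordinates on $\pp^1\times\pp^1$. Let $a$ be a general form of bidegree $(4,2)$ that is even in $x$, and $b$ a general form of bidegree $(6,3)$ that is odd in $x$. Consider the surface $z^3+az+b=0$ in the total space of $\OO(2,1)$. By Bertini's theorem it is smooth outside the two curves $z=0$, $x\in\{0,\infty\}$. It is also smooth along these, because $a$ and the derivative of $b$ transverse to them have no common zero there.

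Let $C$ be a general hyperelliptic curve $y^2=c(t)$ with $\deg c=2l$, and let $h$ be its $g^1_2$. By base change we get a smooth triple cover $Y\to\pp^1\times C$. The direct image of $\omega_Y$ is
$$\omega_{\pp^1\times C}\ \oplus\ \big(\OO\boxtimes\OO((l-1)h)\big)\ \oplus\ \big(\OO(2)\boxtimes\OO(lh)\big),$$
and $K_Y$ is the pull-back of the last summand. So $K_Y$ is ample, $K_Y^2=24l$, and all the $1$--forms of $Y$ come from $C$.

The involution $(x,z,y)\mapsto(-x,-z,-y)$ has finitely many fixed points. The quotient $X$ therefore has only nodes, $K_X^2=12l$ and $q(X)=0$. The $2$--forms on $Y$ are
$$\frac{(P+zP')\,dx\wedge dt}{y\,(3z^2+a)},$$
where $P$ and $P'$ are sections of the third and of the second summand. Since $P'$ is a polynomial in $t$ alone, the invariant forms have $P'=0$. For them, $P$ lies in the span of $t^i$ and $x^2t^i$ $(0\le i\le l)$ and of $xy$.

These $2l+3$ sections have no common zero. Their ratios generate ${\bf C}(t,x^2,xy)$, which is the function field of a rational surface and has index $3$ in that of $X$. For general $a$, $b$ and $t$, the discriminant $4a^3+27b^2$ has a simple zero in $x$. So the cover is not Galois. Again $S$ is the minimal resolution of $X$.\qed

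\end{document}
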